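\documentclass[leqno,11pt]{amsart}
\usepackage{amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gac}{\mathfrak{a}_{\C}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gcp}{\bar{\mathfrak{c}}^{\perp}}
\newcommand{\bA}{\mathrm{BInd}(\A)}
\newcommand{\bc}{\mathrm{BInd}(\A,\gc)}
\newcommand{\con}{\mathrm{Cone}}
\newcommand{\JK}{\mathrm{JK}_{\gc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lr}[2]{\langle#1,#2\rangle}
\newcommand{\PP}{\langle P\rangle}
\newcommand{\sumn}{\sum_{i=1}^n}
\newcommand{\prodn}{\prod_{i=1}^n}

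\title[The conjecture of Batyrev and Materov]
{Translated arrangements and the conjecture of Batyrev and Materov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper gives a short proof of the Toric Residue Mirror Conjecture
of Batyrev and Materov \cite{BM}, in the general form established by
Szenes and Vergne \cite[Theorem 4.1]{SV}. The conjecture goes back to
the instanton sums of Morrison and Plesser \cite{MP}, and it compares
two functions attached to a lattice polytope.

Here is the setting. Let $\beta_1,\dots,\beta_n$ be the vertices of a
$d$-dimensional lattice polytope having the origin as an interior
point, and let $P$ be a homogeneous polynomial of degree $d$ in $n$
variables. The $B$-side is a toric residue $\PP_\B(z)$. It is a
rational function of $z$, given by a sum over the critical points of
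the Laurent polynomial $1-\sum z_iw^{\beta_i}$. For the $A$-side,
consider the space $\ga\subset\R^n$ of linear relations among the
$\beta_i$, and the restrictions $\alpha_1,\dots,\alpha_n$ of the
coordinates to $\ga$. The cones spanned by these linear forms cut out
chambers in $\ga^*$. Choose a chamber $\gc$ with
$\kappa=\sum\alpha_i$ in its closure. The intersection numbers of the
corresponding Morrison--Plesser spaces are Jeffrey--Kirwan residues,
and they form a generating series $\PP_{\A,\gc}(z)$. The conjecture,
stated precisely in Theorem \ref{main}, says that this series converges
to $\PP_\B(z)$ on an explicit domain.

Two lines of proof are known. Szenes and Vergne study the map
\[
\psi(x)=-\sumn\log|x_i|\,\alpha_i
\]
on the arrangement complement $U=\gac\cap(\C^*)^n$. They write the
Jeffrey--Kirwan residue as a sum over flags, decompose a fiber of
$\psi|_U$ into pieces indexed by flags using tropical estimates, and
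match the two results. Their sequel \cite{SV2} streamlines the passage
from there to the conjecture, but keeps the tropical analysis. De
Concini and Procesi \cite{DP} gave a simpler description of the
Jeffrey--Kirwan cycle by nested sets. The second line, due to Borisov
\cite{Bor} and extended by Karu \cite{Karu}, is algebraic. It uses
duality for Cohen--Macaulay semigroup rings to characterize the
residue, a face-by-face evaluation of the series on the Hessian, and
the theory of the principal determinant. A slightly weaker statement
has also been deduced from Givental's mirror theorem \cite{KOUY}.

We keep the map $\psi$, and we move the subspace $\gac$ instead of
analyzing the arrangement in it. On a generic translate $\gac+m$ the
coordinate hyperplanes have normal crossings, and near each vertex the
fibers of $\psi$ are product tori in suitable coordinates. The only
issue is whether fibers can escape during the translation. A few lines
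of convexity (Proposition \ref{estimate}) show that they cannot, and
that they end up near precisely those vertices which enter the
definition of the Jeffrey--Kirwan residue. Stokes' theorem then gives
an integral formula for this residue (Theorem \ref{formula}), from
which one reads off that the two sides of the conjecture have the same
Fourier coefficients. We need no flags, tropical approximations or
Jacobian estimates, and no duality theory or principal determinants. We
never count the critical points. As we integrate against a bump
function of $\psi$, we also need not know that its fibers are smooth.

After fixing notation in \S\ref{sec:prelim}, we describe the two sides
in \S\S\ref{sec:aside} and \ref{sec:bside}. The three lemmas in these
sections are known \cite{BV,SV}, and we include their short proofs. The
new argument occupies \S\S\ref{sec:translate} and \ref{sec:proof}.

Several of its ingredients are borrowed. The idea that the fibers of
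$\psi$ represent the Jeffrey--Kirwan residue is from \cite{SV}, as is
the use of the inclusion $\gc+\R^{\geq0}\kappa\subset\gc$. Expanding a
push-forward by integrating over such fibers is done in \cite{SV2}. The
translation by $m$ amounts to introducing equivariant parameters, or
twisted masses, and it is a familiar feature of equivariant mirror
symmetry that critical points are then attached to torus fixed points
\cite{Giv,CCIT}. Replacing a fiber by the pull-back of a bump form is
standard \cite{BT}. What we add is the estimate, uniform in the
translation, which turns these ingredients into a proof.

We close with a word on hypotheses. As in \cite{SV}, the polytope need
not be reflexive or simplicial, and the sum over critical points serves
as the definition of the toric residue. The spanning condition of
\cite{SV}, which says that every $\beta_i$ is a vertex, will not be
needed.

\section{Preliminaries: Chambers and tori}
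\label{sec:prelim}

\subsection{Gale dual sequences and chambers}
Let $\ga\subset\R^n$ be a subspace of dimension $r=n-d$ in which
$\Gamma=\ga\cap\Z^n$ has full rank. Write $\alpha_i\in\ga^*$ for the
restriction of the $i$th coordinate, and $\beta_i\in\Z^n/\Gamma$ for
the image of the $i$th basis vector. The sequences
$\A=[\alpha_1,\dots,\alpha_n]$ and $\B=[\beta_1,\dots,\beta_n]$ are
called Gale dual. Put $\kappa=\sumn\alpha_i$. We always assume that
$\A$ is \emph{projective}, that is, contained in an open half-space.
Equivalently, some $\lambda^+\in\Gamma$ has all its coordinates
positive.

Fix a basis $\gamma_1,\dots,\gamma_r$ of $\Gamma$, and let $d\mu$ be
the constant holomorphic $r$-form on $\gac$ which takes the value $1$
on it. Let $\bA$ be the collection of sets $\sigma\subset\{1,\dots,n\}$
such that $(\alpha_i)_{i\in\sigma}$ is a basis of $\ga^*$. Such a basis
spans a closed cone $\con(\sigma)$, and it determines a nonzero integer
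$\vol(\sigma)$ by
\[
\bigwedge_{i\in\sigma}d\alpha_i=\vol(\sigma)\,d\mu .
\]

Remove from the union of the cones $\con(\sigma)$ the boundaries of all
of them. The connected components of what is left are the
\emph{chambers}. They are open convex rational polyhedral cones
\cite[\S\S14.3--14.4]{CLS}. For a chamber $\gc$, set
\begin{align*}
\bc&=\{\sigma\in\bA;\ \gc\subset\con(\sigma)\},\\
\gcp&=\{\lambda\in\ga;\ \lr\xi\lambda\geq0\text{ for all }\xi\in\gc\}.
\end{align*}
We will use the following property:
\begin{equation}\label{cara}
\text{if }\sum_{i\in I}t_i\alpha_i\in\gc\text{ with all }t_i\geq0,
\text{ then }I\text{ contains some }\sigma\in\bc.
\end{equation}
Indeed, by Carath\'eodory's theorem the vector lies in the cone of an
independent subfamily $(\alpha_i)_{i\in\sigma}$, $\sigma\subset I$.
Since $\gc$ is connected and avoids the boundaries removed above, this
subfamily is a basis and its cone contains $\gc$.

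\subsection{The monomial map}
For $x\in(\C^*)^n$ and $\lambda\in\Gamma$, write
$x^\lambda=\prodn x_i^{\lambda_i}$, where
$\lambda_i=\lr{\alpha_i}\lambda$. Let $T=\Hom(\Gamma,\C^*)$, with
characters $q\mapsto q^\lambda$ and coordinates $q_k=q^{\gamma_k}$, and
put $\theta=\bigwedge_{k=1}^r dq_k/q_k$. Define
\begin{align*}
p&:(\C^*)^n\to T, & p(x)^\lambda&=x^\lambda,\\
\ell&:T\to\ga^*, & \lr{\ell(q)}\lambda&=-\log|q^\lambda|.
\end{align*}
In polar coordinates $T=\ga^*\times(S^1)^r$, and $\ell$ is the first
projection. The composition $\psi=\ell\circ p$ is
\[
\psi(x)=-\sumn\log|x_i|\,\alpha_i .
\]
Finally, let $U=\gac\cap(\C^*)^n$. The ring $\C[U]$ consists of the
rational functions on $\gac$ whose denominators are monomials in the
$\alpha_i$. Complex manifolds always carry their complex orientation.

\section{The Jeffrey--Kirwan residue and the Morrison--Plesser series}
\label{sec:aside}

For $\sigma\in\bA$, let $f_\sigma=1/\prod_{i\in\sigma}\alpha_i$.

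\begin{lemma}\label{fractions}
Let $\phi=Q/\prod_{i\in I}\alpha_i^{k_i}$, with $Q$ a polynomial and
$k_i\geq0$. Modulo exact forms on $U$, the form $\phi\,d\mu$ is a linear
combination of the forms $f_\sigma\,d\mu$ with $\sigma\subset I$.
\end{lemma}

\begin{proof}
Suppose that $\alpha_j=\sum_{i\in I\setminus\{j\}}c_i\alpha_i$ for some
$j\in I$. Multiply $\phi$ by $1=(\sum c_i\alpha_i/\alpha_j)^N$ with
$N>\sum k_i$, and expand. In every term some $\alpha_i$ disappears from
the denominator. By induction on $|I|$, we may therefore assume that
$I\subset\sigma$ for some $\sigma\in\bA$. Now expand $\phi$ into
Laurent monomials in the coordinates $\alpha_i$, $i\in\sigma$. A
monomial with an exponent other than $-1$ is a partial derivative, so
it gives an exact form. The remaining monomial is $f_\sigma$, and it
can occur only if $I=\sigma$.
\end{proof}

The \emph{Jeffrey--Kirwan residue} \cite{JK,BV} of a chamber $\gc$ is
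the linear functional $\JK$ on $\C[U]$ which vanishes on $\phi$
whenever $\phi\,d\mu$ is exact, and which satisfies
\begin{equation}\label{jkdef}
\JK(f_\sigma)=
\begin{cases}
|\vol(\sigma)|^{-1}&\text{if }\sigma\in\bc,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By the lemma, these conditions determine it. A compact $r$-cycle $Z$ in
$U$ \emph{represents} $\JK$ if
$\JK(\phi)=(2\pi\sqrt{-1})^{-r}\int_Z\phi\,d\mu$ for all
$\phi\in\C[U]$. The data of the conjecture include such a cycle, scaled
so that $|\kappa|<1$ on $Z$.

Fix a homogeneous polynomial $P$ of degree $d$ on $\C^n$, and introduce
the rational $r$-form
\[
\Lambda=\frac{P(\alpha_1,\dots,\alpha_n)\,d\mu}{(1-\kappa)\prodn\alpha_i}
\]
on $U$. Following \cite[\S3]{SV}, we set, for every $\lambda\in\Gamma$,
\begin{equation}\label{coeff}
\PP_\lambda=\frac1{(2\pi\sqrt{-1})^r}\int_Zu^{-\lambda}\Lambda
=\sum_{k\geq0}\JK\left(
\frac{\kappa^kP(\alpha_1,\dots,\alpha_n)}{\prodn\alpha_i^{\lambda_i+1}}
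\right).
\end{equation}
The second equality is the geometric series for $(1-\kappa)^{-1}$. By
homogeneity only $k=\lr\kappa\lambda$ can contribute. These numbers are
the intersection numbers on the Morrison--Plesser spaces
\cite{MP,BM,SV}, and their generating series is
\begin{equation}\label{series}
\PP_{\A,\gc}(z)=\sum_{\lambda\in\Gamma\cap\gcp}\PP_\lambda\,z^\lambda .
\end{equation}
Put $\epsilon_\lambda=\min_{u\in Z}|u^\lambda|$ and
\[
W(Z)=\{z\in(\C^*)^n;\ |z^\lambda|<\epsilon_\lambda
\text{ for all nonzero }\lambda\in\Gamma\cap\gcp\}.
\]

\begin{lemma}\label{aside}
\begin{enumerate}
\item If $\lambda\in\Gamma\setminus\gcp$, then $\PP_\lambda=0$.
\item We have $W(Z)=\psi^{-1}(\Omega_Z)$, where $\Omega_Z\subset\ga^*$
is open and convex and contains all sufficiently large multiples of any
given $\xi\in\gc$.
\item The series \eqref{series} converges absolutely and locally
uniformly on $W(Z)$.
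\end{enumerate}
\end{lemma}

\begin{proof}
The fractions in \eqref{coeff} have poles only along those $\alpha_i$
for which $\lambda_i\geq0$. If $\PP_\lambda\neq0$, then Lemma
\ref{fractions} and \eqref{jkdef} give a $\sigma\in\bc$ with
$\lambda_i\geq0$ for all $i\in\sigma$. Thus $\lambda$ is nonnegative on
$\con(\sigma)\supset\gc$, which proves (1).

By Gordan's lemma, the monoid $\Gamma\cap\gcp$ is generated by finitely
many nonzero vectors $\nu_j$. Since
$\epsilon_{\lambda+\lambda'}\geq\epsilon_\lambda\epsilon_{\lambda'}$,
the inequalities for $\lambda=\nu_j$ already define $W(Z)$. They read
$\lr{\psi(z)}{\nu_j}>-\log\epsilon_{\nu_j}$. As each $\nu_j$ is
strictly positive on the open cone $\gc$, we obtain (2). Finally,
\eqref{coeff} gives $|\PP_\lambda|\leq\mathrm{const}/\epsilon_\lambda$.
Hence \eqref{series} is dominated by a constant times the product of
the geometric series with ratios $|z^{\nu_j}|/\epsilon_{\nu_j}$.
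\end{proof}

\begin{remark}
In the preprint of \cite{SV}, the vector $\lambda=0$ is not explicitly
excluded from the definition of $W(Z)$, and $\epsilon_\lambda$ is
printed as a maximum. The convergence argument given there requires the
minimum, and with the maximum the convergence statement is false. For
example, let $\ga=\{(a,a,b,b)\}$ and $P=x_1x_3$. The coefficients of
\eqref{series} are $4^{a+b}\binom{2a+2b}{2a}$, so it diverges at
$z=(1,1,1,1)$. Yet this point would lie in $W(Z)$ after adding to $Z$ a
small null-homologous cycle through $(2,2,-2,-2)$. See also Remark
\ref{last}.
\end{remark}

\section{The toric residue as a trace}
\label{sec:bside}

Fix a basis of $\Z^n/\Gamma$, write the $\beta_i$ as column vectors,
and let
\[
D(x)=\det\Bigl(\sumn x_i\,\beta_i\beta_i^{\mathsf T}\Bigr).
\]
For $z\in(\C^*)^n$, consider the function
$f(w)=1-\sumn z_iw^{\beta_i}$ on the torus $\Hom(\Z^n/\Gamma,\C^*)$,
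and put $x(w)=(z_1w^{\beta_1},\dots,z_nw^{\beta_n})$. With the sign
convention of \cite{SV}, the toric Hessian of $f$ is $D(x(w))$. For
generic $z$ one defines
\begin{equation}\label{pb}
\PP_\B(z)=\sum_{w;\ df(w)=0}\frac{P(x(w))}{f(w)\,D(x(w))}.
\end{equation}
This is the localized form \cite{CCD,CDS} of the toric residue of Cox
\cite{Cox}. We will see in a moment that it is a rational function of
$z$, and $\PP_\B$ denotes this rational function. We can now state the
theorem.

\begin{theorem}[Szenes--Vergne]\label{main}
Let $\A$ be projective, let $\gc$ be a chamber with $\kappa\in\bar\gc$,
and let $Z$ be a cycle representing $\JK$ on which $|\kappa|<1$. For
every $z\in W(Z)$, the series \eqref{series} is absolutely convergent
and
\[
\PP_{\A,\gc}(z)=\PP_\B(z).
\]
\end{theorem}

The proof is completed in \S\ref{sec:end}. We begin by transporting
\eqref{pb} to $U$, as in \cite[\S4]{SV}.

\begin{lemma}\label{bside}
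\begin{enumerate}
\item The map $w\mapsto x(w)$ is a bijection from the set of critical
points of $f$ onto $\{u\in U;\ p(u)=p(z)\}$.
\item On $U$ we have $p^*\theta=D\,d\mu/\prodn\alpha_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $p$ is $\Hom(\Z^n/\Gamma,\C^*)$, so $w\mapsto x(w)$ is a
bijection onto the fiber of $p$ through $z$. The equation $df(w)=0$
says that $\sumn x_i(w)\beta_i=0$, that is, $x(w)\in\gac$. This proves
(1).

Let $G\in GL_n(\Z)$ have as columns $\gamma_1,\dots,\gamma_r$, followed
by lifts of the basis of $\Z^n/\Gamma$. Then the last $d$ rows of
$G^{-1}$ form the matrix with columns $\beta_i$. For $u\in U$, put
$S=G^{\mathsf T}\operatorname{diag}(u)^{-1}G$. The upper left
$r\times r$ block of $S$ has the entries
$\partial_{\gamma_j}\log u^{\gamma_k}$, so its determinant is
$p^*\theta/d\mu$. The lower right $d\times d$ block of $S^{-1}$ has
determinant $D(u)$. By Jacobi's identity for complementary minors, the
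first determinant equals the second times $\det S=1/\prodn u_i$.
\end{proof}

At $\lambda^+\in U$ the matrix defining $D$ is positive definite, so
$D$ does not vanish identically on $U$. By (2), $p:U\to T$ is then a
dominant morphism between irreducible varieties of the same dimension.
Hence it is a finite unramified covering over a dense Zariski open set
$T^\circ\subset T$, which we choose so that $(1-\kappa)D$ has no zeros
above it. Let
\[
g=\frac{P}{(1-\kappa)D},\qquad
F_\B(q)=\sum_{u\in U,\ p(u)=q}g(u)\quad(q\in T^\circ).
\]
The function $F_\B$ is rational, being the trace of $g$ in the field
extension $\C(U)/\C(T)$. Lemma \ref{bside} now reads
\begin{equation}\label{trace}
\PP_\B=F_\B\circ p,\qquad\Lambda=g\,p^*\theta .
\end{equation}

\section{Translating the arrangement}
\label{sec:translate}

From now on we assume that $\kappa\in\bar\gc$. Let $\|\cdot\|$ be the
maximum norm on $\C^n$, and fix $C$ such that
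\begin{equation}\label{norm}
\|u\|\leq C\max_{i\in\sigma}|u_i|
\quad\text{for all }u\in\gac,\ \sigma\in\bA .
\end{equation}

Let $m\in\C^n$. For each $\sigma\in\bA$, the affine space $\gac+m$
contains a unique point $v_\sigma$ whose coordinates indexed by
$\sigma$ vanish. If $j\notin\sigma$ and
\begin{equation}\label{cji}
\alpha_j=\sum_{i\in\sigma}c^\sigma_{ji}\,\alpha_i,
\end{equation}
then the $j$th coordinate of $v_\sigma$ is
$m_j-\sum_{i\in\sigma}c^\sigma_{ji}m_i$. We fix a small generic $m$, so
that all these coordinates are nonzero and $\|v_\sigma\|\leq1/2$ for
all $\sigma$. In particular, the points $v_\sigma$ are distinct. For
$0\leq s\leq1$, put
\[
U_s=(\gac+sm)\cap(\C^*)^n,
\]
so that $U_0=U$.

\subsection{Compactness}
For $R>0$, consider the following set of points lying deep inside the
chamber:
\[
\gc_R=\Bigl\{\xi\in\ga^*;\ \xi-\sumn t_i\alpha_i\in\gc
\text{ for all }t\in[0,R]^n\Bigr\}.
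\]
It is open, and it contains all sufficiently large multiples of any
given $\xi\in\gc$. The next statement is the key step, and the only
place where the hypothesis $\kappa\in\bar\gc$ is used.

\begin{prop}\label{estimate}
Assume that $Ce^{-R}\leq1/2$.
\begin{enumerate}
\item If $x\in U_s$ and $\psi(x)\in\gc_R$, then
$\|x-sv_\sigma\|<Ce^{-R}$ for some $\sigma\in\bc$.
\item If $K\subset\gc_R$ is compact, then so is
\[
\{(s,u)\in[0,1]\times\gac;\ u+sm\in\psi^{-1}(K)\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $M=\max(1,\|x\|)$ and $t_i=\log(M/|x_i|)\geq0$, and let
$I=\{i;\ t_i>R\}$. Since $\sumn t_i\alpha_i=\psi(x)+(\log M)\kappa$, we
have
\[
\sum_{i\in I}t_i\alpha_i
=\Bigl(\psi(x)-\sum_{i\notin I}t_i\alpha_i\Bigr)+(\log M)\,\kappa
\ \in\ \gc+\bar\gc=\gc .
\]
By \eqref{cara}, $I$ contains some $\sigma\in\bc$. Thus
$|x_i|<e^{-R}M$ for $i\in\sigma$, and \eqref{norm} applied to
$x-sv_\sigma\in\gac$ gives
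\[
\|x-sv_\sigma\|<Ce^{-R}M .
\]
It follows that $\|x\|<\frac12+\frac12M\leq M$. This forces $M=1$, and
(1) is proved.

If moreover $\psi(x)\in K$, then $\|x\|\leq1$ implies
\[
1\geq|x_i|\geq|x^{\lambda^+}|=e^{-\lr{\psi(x)}{\lambda^+}}
\geq\min_{\xi\in K}e^{-\lr\xi{\lambda^+}}>0
\]
for every $i$. These bounds on the $|x_i|$ cut out a compact subset of
$\psi^{-1}(K)$. The set in (2) is its inverse image under the proper
map $(s,u)\mapsto u+sm$ from $[0,1]\times\gac$ to $\C^n$.
\end{proof}

\subsection{Coordinates at the vertices}
\label{sec:coord}
Let $\sigma\in\bc$. The functions $x_i$, $i\in\sigma$, are coordinates
on $\gac+m$ centered at $v_\sigma$. The other $x_j$ do not vanish at
$v_\sigma$, so we may choose holomorphic branches of their logarithms
near this point and set
\begin{equation}\label{ydef}
y_i=x_i\exp\Bigl(\sum_{j\notin\sigma}c^\sigma_{ji}\log x_j\Bigr),
\qquad i\in\sigma .
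\end{equation}
At $v_\sigma$ the Jacobian matrix of $y$ is diagonal and invertible.
Hence there are a $\delta>0$ and disjoint open neighborhoods
$N_\sigma\subset\gac+m$ of the points $v_\sigma$, $\sigma\in\bc$, such
that $y$ maps $N_\sigma$ biholomorphically onto the polydisc
$\{|y_i|<\delta\}$. It maps $N_\sigma\cap U_1$ onto
$\{0<|y_i|<\delta\}$.

By \eqref{cji}, we have $\prod_{i\in\sigma}y_i^{\lambda_i}=x^\lambda$
for every $\lambda\in\Gamma$. In other words,
\begin{equation}\label{monomial}
p=p_\sigma\circ y\quad\text{on }N_\sigma\cap U_1,
\end{equation}
where $p_\sigma:(\C^*)^\sigma\to T$ is given by
$p_\sigma(y)^\lambda=\prod_{i\in\sigma}y_i^{\lambda_i}$. The exponent
matrix of this homomorphism has determinant $\vol(\sigma)$. Therefore
\begin{equation}\label{isogeny}
p_\sigma\text{ is a covering of degree }|\vol(\sigma)|,\qquad
p_\sigma^*\theta=\vol(\sigma)\bigwedge_{i\in\sigma}\frac{dy_i}{y_i}.
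\end{equation}
Note also that
\begin{equation}\label{inside}
\ell(p_\sigma(y))\in\gc_R\quad\text{implies}\quad
|y_i|\leq e^{-R}\text{ for all }i\in\sigma,
\end{equation}
because in this case $\sum_{i\in\sigma}(-\log|y_i|-R)\,\alpha_i$ lies
in $\gc\subset\con(\sigma)$.

\section{The proof of the main results}
\label{sec:proof}

Fix $R$ so large that $Ce^{-R}\leq1/(2n)$, that $e^{-R}<\delta$, and
that each $N_\sigma$ contains the ball of radius $Ce^{-R}$ about
$v_\sigma$ in $\gac+m$. Fix also a constant volume form $d\xi$ on
$\ga^*$.

\subsection{An integral formula for the JK-residue}

\begin{theorem}\label{formula}
Let $\rho$ be a smooth function with compact support in $\gc_R$, and
let $\eta=\ell^*(\rho\,d\xi)$. Then the restriction of $p^*\eta$ to $U$
has compact support, contained in $\{|\kappa|<1\}$, and
\begin{equation}\label{jkint}
\int_Up^*\eta\wedge\phi\,d\mu=\JK(\phi)\int_T\eta\wedge\theta
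\qquad\text{for all }\phi\in\C[U].
\end{equation}
\end{theorem}

\begin{proof}
The assertion on the support is Proposition \ref{estimate} with $s=0$.
The form $\eta$ is closed, so by Stokes' theorem the left side of
\eqref{jkint} vanishes when $\phi\,d\mu$ is exact. By Lemma
\ref{fractions}, it suffices to treat $\phi=f_\tau$ with $\tau\in\bA$.
In this case $\phi\,d\mu$ is the restriction to $U$ of the closed form
\[
\omega_\tau=\frac1{\vol(\tau)}\bigwedge_{i\in\tau}\frac{dx_i}{x_i}
\]
on $(\C^*)^n$.

Pull back $p^*\eta\wedge\omega_\tau$ by the map $(s,u)\mapsto u+sm$. By
Proposition \ref{estimate}(2), the result extends by zero to a smooth
closed form with compact support on $[0,1]\times\gac$. Stokes' theorem,
followed by Proposition \ref{estimate}(1), gives
\begin{equation}\label{localize}
\int_Up^*\eta\wedge\omega_\tau=\int_{U_1}p^*\eta\wedge\omega_\tau
=\sum_{\sigma\in\bc}\int_{N_\sigma\cap U_1}p^*\eta\wedge\omega_\tau .
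\end{equation}

The open sets $N_\sigma$ are disjoint, so $p^*\eta$ has compact support
in each $N_\sigma\cap U_1$. We may therefore change $\omega_\tau$ by an
exact form in each term of the sum. On $N_\sigma\cap U_1$, the forms
$dx_j/x_j$ with $j\notin\sigma$ are exact, and by \eqref{ydef} so are
the forms $dx_i/x_i-dy_i/y_i$ with $i\in\sigma$. If $\tau\neq\sigma$,
then $\omega_\tau$ has an exact factor, and the term vanishes. If
$\tau=\sigma$, we may replace each $dx_i/x_i$ by $dy_i/y_i$. By
\eqref{inside}, the image of $N_\sigma\cap U_1$ under $y$ contains the
whole support of $p_\sigma^*\eta$. Using \eqref{monomial} and
\eqref{isogeny}, we find that the term equals
\[
\frac1{\vol(\sigma)^2}\int_{(\C^*)^\sigma}p_\sigma^*(\eta\wedge\theta)
=\frac1{|\vol(\sigma)|}\int_T\eta\wedge\theta .
\]
In view of \eqref{jkdef}, the sum \eqref{localize} is thus
$\JK(f_\tau)\int_T\eta\wedge\theta$.
\end{proof}

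\begin{remark}
The fibers of $\psi|_U$ are the cycles $\widehat Z(\xi)$ of \cite{SV},
so Theorem \ref{formula} is an averaged version of
\cite[Theorem 6.2]{SV}. The two flag formulas from which that result is
derived, \cite[Theorems 2.6 and 5.1]{SV}, are neither used nor reproved
here.
\end{remark}

\subsection{The proof of the conjecture}
\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{aside}, the series \eqref{series} converges absolutely on
$W(Z)$, and its sum is $F_\A\circ p$, where
\[
F_\A(q)=\sum_{\lambda\in\Gamma}\PP_\lambda\,q^\lambda
\]
is holomorphic on the connected open set $\ell^{-1}(\Omega_Z)$. By
\eqref{trace}, we have to show that $F_\A=F_\B$ on this set.

The open set $\Omega=\Omega_Z\cap\gc_R$ is nonempty, since it contains
the large multiples of any point of $\gc$. Let $\rho$ be smooth with
compact support in $\Omega$, and let $\eta=\ell^*(\rho\,d\xi)$. Then
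$\eta\wedge\theta$ is $\rho\circ\ell$ times a nonzero invariant form of
top degree on $T$. For every $\lambda\in\Gamma$, we claim that
\begin{align*}
\int_Tq^{-\lambda}F_\B\;\eta\wedge\theta
&=\int_Up^*\eta\wedge u^{-\lambda}\Lambda\\
&=\PP_\lambda\int_T\eta\wedge\theta
=\int_Tq^{-\lambda}F_\A\;\eta\wedge\theta .
\end{align*}
Since $\Lambda=g\,p^*\theta$, the first equality is the change of
variables formula for the covering over $T^\circ$; the complements of
$T^\circ$ and of its inverse image in $U$ have measure zero. The
integrand on $U$ is smooth with compact support, so this also shows
that $F_\B$ is locally integrable on $\ell^{-1}(\Omega)$. For the
second equality, expand $(1-\kappa)^{-1}$ in a geometric series, which
converges uniformly on the support, and apply \eqref{jkint} and
\eqref{coeff}. The third is the orthogonality of the characters of
$(S^1)^r$.

As $\rho$ is arbitrary and $\Gamma$ is countable, all Fourier
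coefficients of $F_\A-F_\B$ on the torus $\ell^{-1}(\xi)$ vanish for
almost every $\xi\in\Omega$. Hence $F_\A=F_\B$ almost everywhere on
$\ell^{-1}(\Omega)$. Write $F_\B=Q_1/Q_2$ with Laurent polynomials
$Q_1$ and $Q_2$. By the identity theorem, $Q_2F_\A=Q_1$ on all of
$\ell^{-1}(\Omega_Z)$. Thus $F_\B$ has no poles on this set and
coincides there with $F_\A$.
\end{proof}

\begin{remark}\label{last}
By the uniqueness of Laurent coefficients, $Q_2F_\A=Q_1$ is also an
identity of formal series. Consequently, $\PP_{\A,\gc}(z)=\PP_\B(z)$ at
every $z\in(\C^*)^n$, inside $W(Z)$ or not, at which the series
converges absolutely and the rational function is regular.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} V. V. Batyrev, E. N. Materov, {\em Toric residues and
mirror symmetry}, Mosc. Math. J. {\bf 2} (2002), 435--475.

\bibitem{Bor} L. A. Borisov, {\em Higher-Stanley--Reisner rings and
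toric residues}, Compos. Math. {\bf 141} (2005), 161--174.

\bibitem{BT} R. Bott, L. Tu, {\em Differential Forms in Algebraic
Topology}, Springer, New York, 1982.

\bibitem{BV} M. Brion, M. Vergne, {\em Arrangement of hyperplanes I:
Rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole
Norm. Sup. {\bf 32} (1999), 715--741.

\bibitem{CCD} E. Cattani, D. Cox, A. Dickenstein, {\em Residues in
toric varieties}, Compositio Math. {\bf 108} (1997), 35--76.

\bibitem{CDS} E. Cattani, A. Dickenstein, B. Sturmfels, {\em Residues
and resultants}, J. Math. Sci. Univ. Tokyo {\bf 5} (1998), 119--148.

\bibitem{CCIT} T. Coates, A. Corti, H. Iritani, H.-H. Tseng,
{\em Hodge-theoretic mirror symmetry for toric stacks},
arXiv:1606.07254.

\bibitem{Cox} D. Cox, {\em Toric residues}, Ark. Mat. {\bf 34} (1996),
73--96.

\bibitem{CLS} D. Cox, J. Little, H. Schenck, {\em Toric Varieties},
Grad. Stud. Math. {\bf 124}, Amer. Math. Soc., Providence, 2011.

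\bibitem{DP} C. De Concini, C. Procesi, {\em Nested sets and Jeffrey
Kirwan cycles}, arXiv:math/0406290.

\bibitem{Giv} A. Givental, {\em A mirror theorem for toric complete
intersections}, in: Topological Field Theory, Primitive Forms and
Related Topics, Progr. Math. {\bf 160}, Birkh\"auser, Boston, 1998,
141--175.

\bibitem{JK} L. Jeffrey, F. Kirwan, {\em Localization for nonabelian
group actions}, Topology {\bf 34} (1995), 291--327.

\bibitem{Karu} K. Karu, {\em Toric residue mirror conjecture for
Calabi--Yau complete intersections}, J. Algebraic Geom. {\bf 14}
(2005), 741--760.

\bibitem{KOUY} B. Kim, J. Oh, K. Ueda, Y. Yoshida, {\em Residue mirror
symmetry for Grassmannians}, arXiv:1607.08317.

\bibitem{MP} D. Morrison, R. Plesser, {\em Summing the instantons:
Quantum cohomology and mirror symmetry in toric varieties}, Nuclear
Phys. B {\bf 440} (1995), 279--354.

\bibitem{SV} A. Szenes, M. Vergne, {\em Toric reduction and a
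conjecture of Batyrev and Materov}, Invent. Math. {\bf 158} (2004),
453--495. Statement numbers refer to the preprint arXiv:math/0306311.

\bibitem{SV2} A. Szenes, M. Vergne, {\em Mixed toric residues and
tropical degenerations}, Topology {\bf 45} (2006), 567--599.

\end{thebibliography}
\end{document}
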